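\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rd{{\mathbb R}^d}
\def\ee{{\mathbb E}}
\def\pp{{\mathbb P}}
\def\cd{{\mathcal D}}
\def\ce{{\mathcal E}}
\def\cn{{\mathcal N}}
\def\cp{{\mathcal P}}
\def\ca{\operatorname{Cap}}
\def\ls{\lesssim}
\newcommand{\ave}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Uniform Law of Large Numbers for the Wiener Sausage
in Dimensions Two and Three
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 60J65; Secondary 31C15, 60J45, 42B25.
\endgraf{\it Key words and phrases.} Wiener sausage, capacity, polar set,
uniform law of large numbers, maximal operator.}}
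\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Let $X$ be a Brownian motion in $\rd$ with
$d\in\{2,3\}$. We prove that, almost surely, the volume of $X[0,1]+E$ is
asymptotic to the capacity of $E$ as this capacity tends to zero, uniformly
over all compact subsets $E$ of the unit ball. The set $E$ may depend on the
path. It follows that the Kesten--Spitzer--Whitman law in ${\mathbb R}^3$ holds
uniformly in the shape of the sausage, and that there is a single curve
$\Gamma$ for which $|\Gamma+E|$ is comparable to the capacity of $E$ for
all such $E$. We also obtain an endpoint Sobolev bound for the maximal
operator of translations along a fixed Brownian path.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $X$ be a standard Brownian motion in $\rd$, and let $X[0,t]$ denote its
range up to time $t$. For a compact set $E$, the set $X[0,t]+E$ is the
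{\it Wiener sausage} of shape $E$. Its volume is governed by the capacity of
$E$. By the hitting criterion which goes back to Kakutani \cite{kak}, the
volume vanishes almost surely exactly when $E$ is polar; see \cite{bpp,p96}
for quantitative forms. For $d\ge3$, the theorem of Kesten, Spitzer and
Whitman (see \cite{sp,wh}) states that $t^{-1}|X[0,t]+E|$ converges almost
surely to the Newtonian capacity of $E$. The corresponding laws for
$X[0,1]+\epsilon E$ as $\epsilon\to0$, including the planar one, can be found in
Le Gall \cite{lg}.

In each of these results the set $E$ is fixed first, and the exceptional event
depends on it. It is natural to ask {\it whether one exceptional event serves
for all $E$}, as it does in Kaufman's dimension doubling theorem \cite{kau}.
One must then allow sets that are built from the path itself.

The closest uniform results that we know do not decide this question. Kahane's
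bound for the Fourier transform of the occupation measure \cite{kah} shows that
$|X[0,1]+E|>0$ for all sets $E$ that satisfy an energy condition which is
logarithmically stronger than being non-polar. In the other direction, for
$d=3$, a covering by balls shows that $|X[0,1]+E|=0$ for all sets $E$ of zero
length. Pemantle, Peres and Shapiro \cite{pps} proved that the capacities of the
Brownian trace in ${\mathbb R}^3$ are comparable to those of a square, for all
kernels at once. This does not control sums with $E$: a segment is polar, and
its sum with a transversal square has positive volume. Shmerkin and Suomala
\cite{ss} proved intersection theorems for random fractals which are uniform
over parametrized families of polynomial metric entropy. The family of all
compact sets is far larger.

In this paper we answer the question affirmatively, with the sharp constant,
in dimensions two and three. We first fix the normalization of capacity.

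\begin{defn}\label{d1.1}
Let $p_s(x)\equiv(2\pi s)^{-d/2}e^{-|x|^2/(2s)}$ and
$G\equiv\int_0^\infty e^{-s}p_s\,ds$. The {\it capacity} of a compact set
$E\subset\rd$ is
$$\ca(E)\equiv\Big[\inf_\sigma\iint G(x-y)\,d\sigma(x)\,d\sigma(y)\Big]^{-1},$$
where $\sigma$ runs over the probability measures on $E$. The set $E$ is
{\it polar} if $\ca(E)=0$.
\end{defn}

\begin{rem}\label{r1.1}
(i) We use the following classical facts; see \cite{ah,bg}. Capacity is
monotone and subadditive. If $E^\rho$ is the closed $\rho$-neighborhood of
$E$, then $\ca(E^\rho)\to\ca(E)$ as $\rho\to0$. The {\it equilibrium measure}
$\nu_E$ is carried by $E$, has mass $\ca(E)$, and satisfies $G*\nu_E\le1$ on
$\rd$, with equality in the interior of $E$.

(ii) If $d=3$, then $G(x)=e^{-\sqrt2|x|}/(2\pi|x|)$. The {\it Newtonian capacity}
$\ca_0$ is defined with $1/(2\pi|x|)$ in place of $G$. The two kernels differ by
at most $1$. Hence the two capacities have the same null sets, and for non-polar $E$,
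\begin{equation}\label{1.1}
\big|\ca(E)^{-1}-\ca_0(E)^{-1}\big|\le1.
\end{equation}
If $d=2$ and $E$ is a non-polar subset of the unit disc, then $\ca(E)^{-1}$ equals
$\pi^{-1}\log(1/c(E))+O(1)$, where $c(E)$ is the logarithmic capacity.
\end{rem}

Our main result is the following.

\begin{thm}\label{t1.1}
Let $d\in\{2,3\}$. There are positive constants $C$ and $c$ with the following
property. For every $\eta\in(0,1/2)$, there is an event of probability at least
$1-C\eta^c$ on which
\begin{equation}\label{1.2}
\Big|\,|X[0,1]+E|-\ca(E)\Big|\le\frac{C}{\log(1/\eta)}\ca(E)
\end{equation}
holds for all compact sets $E\subseteq\overline B(0,1)$ with $\ca(E)\le\eta$.
\end{thm}

Theorem \ref{t1.1} has the following consequences.

\begin{cor}\label{c1.1}
Let $d\in\{2,3\}$. The following statements hold almost surely.
\begin{itemize}
\item[\rm(i)] If $d=3$, then, as $t\to\infty$,
$$\sup_E\left|\frac{|X[0,t]+E|}{t\ca_0(E)}-1\right|=O\Big(\frac1{\log t}\Big),$$
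where $E$ runs over all non-polar compact subsets of $\overline B(0,1)$.
\item[\rm(ii)] There is a finite $K$, depending on the path, such that for all
compact sets $E\subseteq\overline B(0,1)$,
$$K^{-1}\ca(E)\le|X[0,1]+E|\le K\ca(E).$$
In particular, a compact set $E\subset\rd$ is polar if and only if
$|X[0,1]+E|=0$.
\item[\rm(iii)] There is a finite $K'$, depending on the path, such that for all
$u\in C_c^\infty(\rd)$,
$$\int_{\rd}\sup_{0\le s\le1}|u(x+X_s)|^2\,dx
\le K'\int_{\rd}\big(|u|^2+|\nabla u|^2\big)\,dx.$$
\end{itemize}
\end{cor}

By (ii), there is one curve $\Gamma$ such that the volume of $\Gamma+E$ measures the
capacity of every compact set $E$ in the unit ball, up to a constant factor. A
lower bound up to a constant can also be approached by the second moment method.
The main points of Theorem \ref{t1.1} are therefore the upper bound and the
exact constant.

We have not seen the question stated in print, and we do not settle it for
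$d\ge4$. The reason for the restriction is a count. At the scale $\delta$, the
path consists of $\delta^{-2}$ conditionally independent pieces. The part of $E$
that these pieces can detect is described by roughly $\delta^{2-d}$ bits. Our
argument needs the first number to be larger than the second.

The paper is arranged as follows. In Section \ref{s2}, we introduce a class of
obstacles which can replace $E$, and prove two estimates for Brownian bridges.
In Section \ref{s3}, we prove a concentration estimate which is uniform over all
obstacles, and deduce the lower bound in \eqref{1.2}. The upper bound is proved
in Section \ref{s4} by a stopping argument for the equilibrium potential, and
Corollary \ref{c1.1} in Section \ref{s5}.

Three known devices enter the proof. The first is a union bound at each step of
a martingale construction, as in \cite{ss}. The second is Maurey's empirical
method \cite{pi}, which we use to reduce the class of all obstacles to a finite
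one. The third is the approximation of a hard obstacle by a potential, which
comes from Kac's work on scattering length \cite{kac}.

We end with some conventions. From now on $d\in\{2,3\}$. The letters $C$ and $c$
denote positive absolute constants whose values may change, and $f\ls g$ means
$f\le Cg$. We write $|F|$ for Lebesgue measure, $\|\nu\|$ for total mass and
$\|\cdot\|_1$ for the norm of $L^1(\rd)$. The letter $W$ denotes an auxiliary
Brownian motion, started at $0$ unless a subscript on $\pp$ or $\ee$ gives another
starting point. Since $\ca(-E)=\ca(E)$, it suffices to prove \eqref{1.2} for
$X[0,1]-E$.

\section{Preliminaries}\label{s2}

For $s>0$, let $G_s\equiv\int_0^se^{-u}p_u\,du$. Then
\begin{equation}\label{2.1}
G-G_s=e^{-s}p_s*G\quad\text{and}\quad 0\le G-G_s\le s^{-1/2}.
\end{equation}

\begin{lem}\label{l2.1}
Let $F$ be a compact set, $\nu$ a finite measure and $s,t,\theta>0$. If
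$G_s*\nu\ge\theta$ on $F$, then $\ee|W[0,t]-F|\le(t+s)\|\nu\|/\theta$.
\end{lem}

\begin{proof}
Let $T$ be the first time that $W$ belongs to $F$. By the strong Markov property,
$$\int_0^{t+s}p_u*\nu(y)\,du
\ge\ee_y\Big[1_{\{T\le t\}}\int_0^sp_u*\nu(W_T)\,du\Big]\ge\theta\,\pp_y(T\le t).$$
Integrate in $y$ and use $\int\pp_y(T\le t)\,dy=\ee|W[0,t]-F|$.
\end{proof}

\begin{lem}\label{l2.2}
Let $F$ be a compact set and let $Y$ be a Brownian bridge of duration $t$ with
$Y_t-Y_0=v$. Then
$$\ee|Y[0,t]-F|\ls(1+|v|^2/t)\,\ee|W[0,t]-F|.$$
\end{lem}

\begin{proof}
Put $e\equiv\ee|W[0,t]-F|$, and let $T_x$ be the first time that $W$ belongs to
$F+x$. We have
$$|W[0,t]-F|^2\le2\int_{\rd}1_{\{T_x\le t\}}\,\big|W[T_x,T_x+t]-F\big|\,dx.$$
The strong Markov property then gives $\ee|W[0,t]-F|^2\le2e^2$.

Now divide $[0,t]$ into $n\equiv\lceil2+|v|^2/t\rceil$ equal intervals, and put
$\rho\equiv1/n$. The $n$ pieces of $Y$ have the same law up to translation. The
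first piece has the density
$D\equiv p_{(1-\rho)t}(v-W_{\rho t})/p_t(v)$ with respect to Wiener measure, and
a Gaussian integration gives
$$\ee D^2=(1-\rho^2)^{-d/2}\exp\Big(\frac{\rho|v|^2}{(1+\rho)t}\Big)\ls1.$$
By the Cauchy--Schwarz inequality, each piece contributes at most $Ce$.
\end{proof}

For an integer $k\ge0$, put $\tau_k\equiv4^{-k}$ and
$\cd_k\equiv\tau_k{\mathbb Z}\cap[0,1]$. An {\it interval of level $k$} is an open
interval between two consecutive points of $\cd_k$. The points of
$\cd_k\setminus\cd_{k-1}$ are called {\it new at level $k$}.

\begin{defn}\label{d2.1}
Let $m\ge2$ be an integer and $\kappa\equiv16^{-m}$. An {\it obstacle of order $m$} is
a pair $(q,\{F_i\}_{i\ge1})$ with the following properties.
\begin{itemize}
\item[(i)] The function $q$ is nonnegative, smooth and supported in $B(0,3)$.
\item[(ii)] Each $F_i\subseteq B(0,3)$ is a union of closed dyadic cubes of side
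$2^{-i}$. It is empty if $i\le m$, and also for all large $i$.
\item[(iii)] With $F_{>k}\equiv\bigcup_{i>k}F_i$, we have, for all $k\ge m$,
\begin{equation}\label{2.2}
\tau_k\|q\|_1+\ee|W[0,\tau_k]-F_{>k}|\le k^{15}\kappa\tau_k.
\end{equation}
\end{itemize}
\end{defn}

Taking $k=i-1$ in \eqref{2.2}, we see that
\begin{equation}\label{2.3}
|F_i|\le4i^{15}\kappa\tau_i\quad\text{for all }i.
\end{equation}

An obstacle kills a path at the rate $q$, and also when the path lies in $F_i$ at a
time which is new at level $i$. Precisely, for a continuous path $w$, an interval
$I\subseteq[0,1]$ and $x\in\rd$, let
$$S_I(w,x)\equiv\exp\Big(-\int_Iq(w_s-x)\,ds\Big)
\prod_{i\ge1}\ \prod_{s\in I\cap(\cd_i\setminus\cd_{i-1})}1_{\{w_s-x\notin F_i\}}.$$
If $I$ is contained in an interval of level $k$, only indices $i>k$ occur. Hence
\begin{equation}\label{2.4}
\int_{\rd}[1-S_I(w,x)]\,dx\le\tau_k\|q\|_1+|w(\overline I)-F_{>k}|.
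\end{equation}
For $I$ of level $k$, let
$$\pi_k(a,b;x)\equiv\ee[1-S_I(Y,x)],$$
where $Y$ is a bridge from $a$ to $b$ on $I$. This does not depend on $I$, and
$\pi_k(a,b;x)=\pi_k(0,b-a;x-a)$.

When a level $k$ has been fixed, we write
\begin{equation}\label{2.5}
\delta\equiv2^{-k},\quad\tau\equiv\delta^2,\quad
h\equiv4^{-\lceil k/200\rceil},\quad\ave{v}\equiv1+|v|^2/\tau.
\end{equation}
Note that $\delta^{1/100}/4\le h\le\delta^{1/100}$.

\begin{lem}\label{l2.3}
For an obstacle of order $m$ and $k\ge m$, the following estimates hold.
\begin{itemize}
\item[\rm(i)] $\|\pi_k(a,b;\cdot)\|_1\ls k^{15}\kappa\tau\ave{b-a}$.
\item[\rm(ii)] If $|a-a'|\le2h\delta$ and $|b-b'|\le2h\delta$, then
$$\|\pi_k(a,b;\cdot)-\pi_k(a',b';\cdot)\|_1\ls k^{15}\kappa\tau h^{1/2}\ave{b-a}.$$
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{2.4}, Lemma \ref{l2.2} and \eqref{2.2}.

For (ii), split $(0,\tau)$ into $J\equiv[h\tau,\tau-h\tau]$ and two end intervals.
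These have level $k+\lceil k/200\rceil\le2k$. The increment $\xi$ of the bridge over
an end interval satisfies $\ee|\xi|^2\le h^2|b-a|^2+dh\tau$. Condition on $\xi$ and
apply (i) at the level of the end interval. This shows that replacing
$S_{(0,\tau)}$ by $S_J$ changes $\pi_k(a,b;\cdot)$ by at most
$Ck^{15}\kappa h\tau\ave{b-a}$ in $L^1$. The same holds for $(a',b')$.

Given $Y_{h\tau}=y$ and $Y_{\tau-h\tau}=z$, the path on $J$ is a bridge of duration
at least $\tau/2$, whose law does not depend on $(a,b)$. As in (i), the conditional
expectation of $\int[1-S_J(Y,x)]\,dx$ is at most $Ck^{15}\kappa\tau\ave{z-y}$.
The pair $(y,z)$ has a Gaussian density $g_{a,b}$. Its covariance does not depend on
$(a,b)$ and has the eigenvalues $h\tau$ and $h(1-2h)\tau\ge h\tau/2$. Its mean moves by
at most $Ch\delta$ when $(a,b)$ is replaced by $(a',b')$. Differentiating the density
with respect to its mean, we obtain
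$$\iint|g_{a,b}-g_{a',b'}|\,\ave{z-y}\,dy\,dz
\ls\frac{h\delta}{\sqrt{h\tau}}\ave{b-a}=h^{1/2}\ave{b-a}.$$
Together these estimates give (ii).
\end{proof}

For an interval $I$, let $a_I$ and $b_I$ be the values of $X$ at its left and right
endpoints, and put $v_I\equiv b_I-a_I$. Define
$$V\equiv\int_{\rd}[1-S_{[0,1]}(X,x)]\,dx,\qquad
A_k\equiv\bigcup_{i\le k}\ \bigcup_{s\in\cd_i\setminus\cd_{i-1}}(X_s-F_i),$$
and
\begin{equation}\label{2.6}
V_k\equiv\int_{\rd}\Big\{1-1_{\{x\notin A_k\}}\prod_I[1-\pi_k(a_I,b_I;x)]\Big\}\,dx,
\end{equation}
where $I$ runs over the intervals of level $k$. Let $\ee_{k-1}$ denote integration
over the values of $X$ at the times which are new at level $k$, with respect to their
Gaussian conditional law given $X|_{\cd_{k-1}}$. Thus $V_k$ and $\ee_{k-1}$ are defined
for every path, with no exceptional sets.

\begin{lem}\label{l2.4}
For every obstacle and every continuous path, $V_{k-1}=\ee_{k-1}V_k$ and
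$V_k\to V$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $Y^k$ be the path obtained by joining the points $X|_{\cd_k}$ with independent
bridges. Then $V_k$ is the expectation of $\int[1-S_{[0,1]}(Y^k,x)]\,dx$. The first
assertion follows from the Markov property of bridges. If $k$ is so large that
$F_{>k}=\emptyset$, then
$$|V_k-V|\le\|\nabla q\|_1\int_0^1\ee|Y^k_s-X_s|\,ds,$$
where the expectation is over the bridges. This tends to zero because $X$ is
uniformly continuous.
\end{proof}

We also use two standard inequalities for a function $f$ of independent random
variables $\xi_1,\dots,\xi_N$; see \cite[Theorems 3.1 and 6.2]{blm}. If the $\xi_i$
are real and $f$ is $L_i$-Lipschitz in the $i$th variable, the Efron--Stein
inequality gives $\operatorname{Var}f\le\sum_iL_i^2\operatorname{Var}\xi_i$. If changing one
variable changes $f$ by at most $L$, McDiarmid's inequality gives
$\pp(|f-\ee f|>u)\le2\exp(-2u^2/(NL^2))$.

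\section{Proof of Theorem \ref{t1.1}, Part I}\label{s3}

In this section, we prove the uniform concentration estimate and the lower bound in
\eqref{1.2}. For an obstacle of order $m$, put
$$M(v)\equiv\|\pi_m(0,v;\cdot)\|_1$$
and
$$\ce\equiv\frac1{\tau_m}\ee M(W_{\tau_m})
=\frac1{\tau_m}\ee\int_{\rd}[1-S_{(0,\tau_m)}(W,x)]\,dx.$$

\begin{thm}\label{t3.1}
There are constants $m_0$ and $c_1>0$, and events $\Omega_k$ for $k\ge m_0$ with
$\pp(\Omega_k)\ge1-2^{-c_1k}$, which have the following property. If $m\ge m_0$, then
on $\bigcap_{k\ge m}\Omega_k$, every obstacle of order $m$ satisfies
\begin{equation}\label{3.1}
|V-V_m|+\Big|\sum_IM(v_I)-\ce\Big|\ls2^{-c_1m}\kappa,
\end{equation}
where $I$ runs over the intervals of level $m$. Moreover, on $\Omega_k$,
\begin{equation}\label{3.2}
|X_s-X_{s'}|\le k2^{-k}\quad\text{for all }s,s'\in[0,1]\text{ with }|s-s'|\le\tau_k.
\end{equation}
\end{thm}

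The proof rests on an approximation of $V_k$ by a member of a finite family. Fix a
large $k$ and use the notation \eqref{2.5}. Unless stated otherwise, $I$ and $I'$ run
over the intervals of level $k$. Let
$$\Lambda\equiv h\delta{\mathbb Z}^d,\qquad\Lambda_0\equiv\{v\in\Lambda:|v|\le2k\delta\},$$
so that $\#\Lambda_0\ls(k/h)^d$. The sets $y+[0,h\delta)^d$ with $y\in\Lambda$ are called
{\it cells}. We write $[z]=y$ when $z$ lies in this cell.

Let $\cn$ be the number of ordered pairs $I\ne I'$ with $[a_I]=[a_{I'}]$, and define
\begin{align*}
\Theta_k\equiv{}&h+h\tau\cn+\tau\sum_I\ave{v_I}\big(h^{1/2}+1_{\{|v_I|>k\delta\}}\big)\\
&+\tau\sum_{v\in\Lambda_0}\big|\#\{I:[v_I]=v\}-\tau^{-1}\pp([W_\tau]=v)\big|.
\end{align*}
This random variable does not involve any obstacle. We claim that
\begin{equation}\label{3.3}
\ee\Theta_k\ls h^{1/2}.
\end{equation}
Indeed, if the left endpoints of $I$ and $I'$ are $j\tau$ apart, then
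$\pp([a_I]=[a_{I'}])\ls h^dj^{-d/2}$. Hence $\tau\ee\cn\ls h^dk\ls1$. The third term
has expectation at most $C(h^{1/2}+e^{-k^2/4})$. The increments $v_I$ are independent,
so, by the Cauchy--Schwarz inequality, the last term has expectation at most
$\tau(\tau^{-1}\#\Lambda_0)^{1/2}\ls\delta(k/h)^{d/2}$. This proves \eqref{3.3}.

For $m\le k$, put
$$w\equiv\kappa h,\qquad n\equiv h^{-8}\delta^{2-d}.$$
Observe that $1/w$ is an integer. Let $\cp(k,m)$ be the set of pairs $({\bf F},\psi)$ of the
following kind.
\begin{itemize}
\item ${\bf F}=(F_1,\dots,F_k)$, where $F_i\subseteq B(0,3)$ is a union of closed dyadic
cubes of side $2^{-i}$ which satisfies \eqref{2.3}.
\item $\psi=(\psi_v)_{v\in\Lambda_0}$, where each $\psi_v:\rd\to[0,1]\cap w{\mathbb Z}$ is constant on
cells and vanishes where $|[x]|>5$, and
$$\sum_{v\in\Lambda_0}\sum_{y\in\Lambda}\psi_v(y)\le nw.$$
\end{itemize}
The set $F_i$ consists of at most $4i^{15}2^i$ cubes. The family $\psi$ is obtained by
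placing at most $n$ copies of $w$ on at most $\delta^{-4}$ sites $(y,v)$. Therefore
\begin{equation}\label{3.4}
\log\#\cp(k,m)\ls kh^{-8}\delta^{-1}.
\end{equation}

For any family $\psi=(\psi_v)_{v\in\Lambda_0}$ of $[0,1]$-valued functions, put $\psi_v\equiv0$ for
$v\notin\Lambda_0$, and let
$$\psi_I(x)\equiv\psi_{[b_I]-[a_I]}(x-[a_I]),$$
$$\Phi({\bf F},\psi)\equiv\int_{\rd}\Big\{1-1_{\{x\notin A_k\}}\prod_I[1-\psi_I(x)]\Big\}\,dx.$$
The quantity $\Phi({\bf F},\psi)$ is a function of $X|_{\cd_k}$.

\begin{lem}\label{l3.1}
Let $k$ be large and $m\le k$. For every obstacle of order $m$ and every value of
$X|_{\cd_k}$, there is a $\psi$ such that, with ${\bf F}=(F_1,\dots,F_k)$, we have
$({\bf F},\psi)\in\cp(k,m)$ and
$$|V_k-\Phi({\bf F},\psi)|+\ee_{k-1}|V_k-\Phi({\bf F},\psi)|
\ls k^{17}\kappa\,(\Theta_k+\ee_{k-1}\Theta_k).$$
\end{lem}

\begin{proof}
We first discretize. For $v\in\Lambda_0$, let $\varphi_v$ equal the average of $\pi_k(0,v;\cdot)$
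on each cell with $|[x]|\le5$, and let it vanish on the other cells. By Lemma
\ref{l2.3}(i),
\begin{equation}\label{3.5}
\max_{v\in\Lambda_0}\|\varphi_v\|_1\ls k^{17}\kappa\tau.
\end{equation}
Since $\pi_k(0,v;x+e)=\pi_k(-e,v-e;x)$, Lemma \ref{l2.3}(ii) shows that averaging over
cells changes $\pi_k(0,v;\cdot)$ by at most $Ck^{15}\kappa\tau h^{1/2}\ave v$ in $L^1$. The
obstacle lies in $B(0,3)$, so the Gaussian tail of the bridge bounds the contribution of
the discarded cells by $Ce^{-c/\tau}$. This is at most $C\kappa\tau h^{1/2}$, because
$\kappa\ge16^{-k}$.

If $|v_I|\le k\delta$, then $[b_I]-[a_I]\in\Lambda_0$, and we apply Lemma \ref{l2.3}(ii) again
to replace $(a_I,b_I)$ by $([a_I],[b_I])$. If $|v_I|>k\delta$, we use Lemma \ref{l2.3}(i).
In both cases,
$$\|\pi_k(a_I,b_I;\cdot)-\varphi_I\|_1
\ls k^{15}\kappa\tau\ave{v_I}\big(h^{1/2}+1_{\{|v_I|>k\delta\}}\big).$$
Summing over $I$, we obtain
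\begin{equation}\label{3.6}
|V_k-\Phi({\bf F},\varphi)|\ls k^{15}\kappa\,\Theta_k.
\end{equation}

Next we round at random. Independently for each site $(y,v)\in\Lambda\times\Lambda_0$,
let $\psi_v(y)$ be one of the two multiples of $w$ adjacent to $\varphi_v(y)$, chosen so that
its mean is $\varphi_v(y)$. Extend $\psi_v$ to be constant on cells. Write $\ee^*$ and
$\operatorname{Var}^*$ for the mean and the variance under this rounding. Then
$0\le\psi_v\le1$ and
$$\operatorname{Var}^*\psi_v(y)\le w\varphi_v(y).$$
By \eqref{3.5}, for large $k$,
\begin{equation}\label{3.7}
\ee^*\sum_{v,y}\frac{\psi_v(y)}w=\sum_{v\in\Lambda_0}\frac{\|\varphi_v\|_1}{w(h\delta)^d}
\ls k^{20}h^{-7}\delta^{2-d},
\end{equation}
and so the left-hand side is at most $n/4$.

Fix any value of $X|_{\cd_k}$. Let $N_v$ be the number of $I$ with $[b_I]-[a_I]=v$, so that
$\sum_vN_v\le\tau^{-1}$. The function $\Phi({\bf F},\psi)$ is $N_v(h\delta)^d$-Lipschitz in
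$\psi_v(y)$. By the Efron--Stein inequality and \eqref{3.5},
\begin{equation}\label{3.8}
\operatorname{Var}^*\Phi({\bf F},\psi)\le w(h\delta)^d\sum_vN_v^2\|\varphi_v\|_1
\ls k^{17}\kappa^2h^{d+1}\delta^{d-2}\le k^{17}\kappa^2h^2.
\end{equation}

To estimate the bias, fix $x$. The factor $1-\psi_I(x)$ depends only on the site
$([x]-[a_I],[b_I]-[a_I])$. Different sites are independent, and $I\ne I'$ can use the same
site only if $[a_I]=[a_{I'}]$. If a site $(y,v)$ is used $r$ times, Taylor's formula gives
$$\big|\ee^*[1-\psi_v(y)]^r-[1-\varphi_v(y)]^r\big|\le r(r-1)w\varphi_v(y).$$
All the factors lie in $[0,1]$, so we may add these errors over the sites. Integrating in
$x$ and using \eqref{3.5} and $w\le h$, we get
\begin{equation}\label{3.9}
|\ee^*\Phi({\bf F},\psi)-\Phi({\bf F},\varphi)|\le w\cn\max_v\|\varphi_v\|_1
\ls k^{17}\kappa h\tau\cn.
\end{equation}

By \eqref{3.6}, \eqref{3.8} and \eqref{3.9},
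$$\ee^*|V_k-\Phi({\bf F},\psi)|\ls k^{17}\kappa\,\Theta_k$$
for every value of $X|_{\cd_k}$. The law of $\psi$ does not depend on that value, so we may
also apply $\ee_{k-1}$ to this inequality. By Markov's inequality, the estimate of the lemma
fails with probability at most $1/4$ under the rounding, if its implicit constant is large
enough. By \eqref{2.3} and \eqref{3.7}, the condition $({\bf F},\psi)\in\cp(k,m)$ also fails with
probability at most $1/4$. Hence some $\psi$ satisfies both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Fix $m\le k$ and $({\bf F},\psi)\in\cp(k,m)$. Each interval of level $k-1$ contains three
times which are new at level $k$. Given $X|_{\cd_{k-1}}$, the values of $X$ at these times
form $\tau^{-1}/4$ independent triples. Changing one triple changes $A_k$ by a set of measure
at most $6|F_k|$, and it changes only four of the functions $\psi_I$. It therefore changes
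$\Phi({\bf F},\psi)$ by at most
$$6|F_k|+8\max_v\|\psi_v\|_1\le24k^{15}\kappa\tau+8nw(h\delta)^d\ls h^{-5}\kappa\tau.$$
By McDiarmid's inequality, the estimate
\begin{equation}\label{3.10}
|\Phi({\bf F},\psi)-\ee_{k-1}\Phi({\bf F},\psi)|\le h\kappa
\end{equation}
fails with probability at most $2\exp(-ch^{12}\delta^{-2})$. Since $h\ge\delta^{1/100}/4$, the
exponent $h^{12}\delta^{-2}$ exceeds the right-hand side of \eqref{3.4} by a positive power of
$1/\delta$.

Let $\Omega_k$ be the event that
\begin{itemize}
\item \eqref{3.10} holds for all $m\le k$ and all $({\bf F},\psi)\in\cp(k,m)$;
\item $\Theta_k+\ee_{k-1}\Theta_k\le h^{1/4}$;
\item \eqref{3.2} holds.
\end{itemize}
For large $k$, the first condition fails with probability at most $e^{-1/\delta}$, by a union
bound. The second fails with probability at most $Ch^{1/4}$, by \eqref{3.3}. The third fails with
probability at most $C4^ke^{-ck^2}$, by the reflection principle. Thus
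$\pp(\Omega_k)\ge1-2^{-c_1k}$ for a small $c_1>0$ and all large $k$.

Now take any obstacle of order $m$, and suppose that $\Omega_k$ occurs for some $k>m$.
Choose $\psi$ as in Lemma \ref{l3.1} and write $\Phi\equiv\Phi({\bf F},\psi)$. Although $\psi$
depends on the path, \eqref{3.10} applies to it, because \eqref{3.10} holds for the whole family.
By Lemma \ref{l2.4},
$$|V_k-V_{k-1}|\le|V_k-\Phi|+|\Phi-\ee_{k-1}\Phi|+\ee_{k-1}|\Phi-V_k|\ls k^{17}h^{1/4}\kappa.$$
Summing over $k>m$ and decreasing $c_1$ if necessary, we obtain the bound for $|V-V_m|$.

For the second term in \eqref{3.1}, take $k=m$ and put
$\widetilde M(v)\equiv M([v])1_{\{[v]\in\Lambda_0\}}$. By Lemma \ref{l2.3},
$\widetilde M\ls m^{17}\kappa\tau$ and
$$|M(v)-\widetilde M(v)|\ls m^{15}\kappa\tau\ave v\big(h^{1/2}+1_{\{|v|>m\delta\}}\big).$$
Thus replacing $M$ by $\widetilde M$ changes $\sum_IM(v_I)$ by at most $Cm^{15}\kappa\Theta_m$,
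and changes $\ce$ by at most $Cm^{15}\kappa\,\ee\Theta_m$. The last term in the definition of
$\Theta_m$ gives
$$\Big|\sum_I\widetilde M(v_I)-\tau^{-1}\ee\widetilde M(W_\tau)\Big|\ls m^{17}\kappa\,\Theta_m.$$
On $\Omega_m$, the total error is at most $Cm^{17}h^{1/4}\kappa$. This proves \eqref{3.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}, Part I]
Let $m\ge m_0$ and let $E\subseteq\overline B(0,1)$ be compact with
\begin{equation}\label{3.11}
\kappa/16<\ca(E)\le\kappa=16^{-m}.
\end{equation}
We show that, on $\bigcap_{k\ge m}\Omega_k$,
\begin{equation}\label{3.12}
|X[0,1]-E|\ge(1-C/m)\ca(E).
\end{equation}

For $\rho\in(0,1)$, let $\chi$ be a smooth probability density supported in $B(0,\rho)$.
Put $q\equiv m\chi*\nu_E$, and let all the sets $F_i$ be empty. Then $\|q\|_1=m\ca(E)$, so this is
an obstacle of order $m$. Moreover, $G*q\le m$ and
\begin{equation}\label{3.13}
V\le|X[0,1]-E^\rho|.
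\end{equation}

We first bound $\ce$ from below. Write $\tau=\tau_m$ and $Q_t\equiv\int_0^tq(W_s)\,ds$, so that
\begin{equation}\label{3.14}
1-e^{-Q_t}=\int_0^tq(W_s)e^{-(Q_t-Q_s)}\,ds.
\end{equation}
Let $\zeta$ be an independent exponential time with mean one, and put
$u(y)\equiv\ee_y(1-e^{-Q_\zeta})$. By \eqref{3.14} and the Markov property,
$u=G*[q(1-u)]$. Hence
$$\int qu=\int(G*q)\,q(1-u)\le m\int q(1-u),$$
and therefore $\int q(1-u)\ge\|q\|_1/(m+1)$. For $t\le\tau$, we also have
$\ee_y(1-e^{-Q_t})\le e^\tau u(y)$. Integrating \eqref{3.14} over the starting point, we get
\begin{align*}
\ce&=\frac1\tau\int_0^\tau\int_{\rd}q(y)\,\ee_ye^{-Q_{\tau-s}}\,dy\,ds
\ge\int q(1-e^\tau u)\\
&\ge\Big(\frac1{m+1}-2\tau\Big)\|q\|_1\ge\Big(1-\frac Cm\Big)\ca(E).
\end{align*}

Next we compare $V_m$ with $\sum_IM(v_I)$. Write $\pi_I\equiv\pi_m(a_I,b_I;\cdot)$. By
\eqref{2.6} and Bonferroni's inequality,
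$$V_m\ge\sum_IM(v_I)-\sum_{I\ne I'}\int_{\rd}\pi_I\pi_{I'}\,dx.$$
Let $Y$ and $Y'$ be independent bridges on $I$ and $I'$. Then
$\pi_I(x)\le\ee\int_Iq(Y_s-x)\,ds$, and likewise for $I'$. If $s$ and $s'$ have distances $r$ and
$r'$ from the endpoints of their intervals, the density of $Y_s-Y'_{s'}$ is at most
$C(r+r')^{-d/2}$. Thus
$$\int_{\rd}\pi_I\pi_{I'}\,dx\ls\|q\|_1^2\int_0^\tau\!\!\int_0^\tau(r+r')^{-d/2}\,dr\,dr'
\ls m^2\kappa^2\tau^{1/2}.$$
There are at most $\tau^{-2}=1/\kappa$ pairs, so their total contribution is at most
$Cm^22^{-m}\kappa$.

Combining these bounds with \eqref{3.1} and \eqref{3.11}, we obtain $V\ge(1-C/m)\ca(E)$, with $C$
independent of $\rho$. As $\rho\to0$, the compact sets $X[0,1]-E^\rho$ decrease to $X[0,1]-E$.
Hence \eqref{3.13} gives \eqref{3.12}.
\end{proof}

\section{Proof of Theorem \ref{t1.1}, Part II}\label{s4}

We turn to the upper bound. The set $E$ itself need not satisfy an estimate like \eqref{2.2} at all
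scales; a ball does not. We therefore stop at each point of $E$ as soon as the smoothed equilibrium
potential is close to $1$. The threshold increases with the level, and the gap between consecutive
thresholds yields \eqref{2.2}.

\begin{lem}\label{l4.1}
Let $m$ be large and let $E\subseteq\overline B(0,1)$ be a compact set satisfying \eqref{3.11}. Then there
is an obstacle $(0,\{F_i\})$ of order $m$ such that
\begin{itemize}
\item[\rm(i)] for each $y\in E$, there is an $i>m$ with $\overline B(y,i2^{-i})\subseteq F_i$;
\item[\rm(ii)] $\ce\le(1+C/m)\ca(E)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\rho>0$ with $\ca(E^\rho)\le(1+1/m)\ca(E)$. Let $\nu\equiv\nu_{E^\rho}$, and for $j\ge2$ put
$$u_j\equiv(G-G_{\tau_j})*\nu=e^{-\tau_j}p_{\tau_j}*(G*\nu).$$
Since $0\le G*\nu\le1$, the function $u_j$ is $2^j$-Lipschitz. By \eqref{2.1},
$u_j\le2^j\|\nu\|\le2^{j+1}\kappa$, and hence $u_j<1/2$ for $j\le m$. On the other hand,
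$G*\nu=1$ on $B(y,\rho)$ for every $y\in E$. Thus, on $E$,
$$1-u_j\le\tau_j+\pp(|W_{\tau_j}|\ge\rho),$$
which is less than $1/j$ for all large $j$. It follows that
$$j(y)\equiv\min\{j\ge2:u_j(y)\ge1-1/j\}$$
is a bounded function on $E$, and $j(y)>m$.

Let $E_j\equiv\{y\in E:j(y)=j\}$ and $i(j)\equiv j+\lceil5\log_2j\rceil$. The function $i(j)$ is strictly
increasing. For $i=i(j)$, let $F_i$ be the union of the closed dyadic cubes of side $2^{-i}$ which
meet $\overline B(y,i2^{-i})$ for some $y\in E_j$. Let all the other sets $F_i$ be empty. Then (i) holds,
and so does Definition \ref{d2.1}(ii).

Let $z\in F_{i(j)}$. There is a point $y\in E_j$ with
$$|z-y|\le[i(j)+2]2^{-i(j)}\le2^{-j}j^{-3}.$$
Hence $|u_l(z)-u_l(y)|\le j^{-3}$ for all $l\le j$. Taking $l=j$, we obtain
\begin{equation}\label{4.1}
G*\nu(z)\ge u_j(z)\ge1-2/m.
\end{equation}
If $10\le l<j$, the minimality of $j(y)$ gives $u_l(y)<1-1/l$. Therefore
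\begin{equation}\label{4.2}
G_{\tau_l}*\nu(z)\ge u_j(z)-u_l(z)\ge\frac1l-\frac1j-\frac2{j^3}\ge\frac1{2l^2}.
\end{equation}

To check \eqref{2.2}, let $k\ge m$ and put $l\equiv k-\lceil6\log_2k\rceil$. Then $l\ge10$ and
$\tau_l\le4k^{12}\tau_k$. Moreover, $i(j)>k$ implies $j>l$. Hence \eqref{4.2} holds on $F_{>k}$, and
Lemma \ref{l2.1} gives
$$\ee|W[0,\tau_k]-F_{>k}|\le2l^2(\tau_k+\tau_l)\|\nu\|\ls k^{14}\kappa\tau_k.$$
Since $m$ is large, this proves \eqref{2.2}.

Finally, let $s\equiv8^{-m}$. By \eqref{4.1} and \eqref{2.1}, on $F_{>m}$ we have
$$G_s*\nu\ge1-2/m-s^{-1/2}\|\nu\|\ge1-3/m.$$
By \eqref{2.4} and Lemma \ref{l2.1},
$$\ce\le\frac{\ee|W[0,\tau_m]-F_{>m}|}{\tau_m}
\le\frac{(1+2^{-m})(1+1/m)}{1-3/m}\ca(E),$$
which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}, Part II]
Enlarge $m_0$ so that Lemma \ref{l4.1} applies to all $m\ge m_0$. Let $E$ satisfy \eqref{3.11}, take
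the obstacle of Lemma \ref{l4.1}, and suppose that $\bigcap_{k\ge m}\Omega_k$ occurs.

Let $x\in X[0,1]-E$, say $X_s-x=y\in E$, and choose $i$ as in Lemma \ref{l4.1}(i). There is a time
$s'$ which is new at level $i$ and satisfies $|s-s'|\le\tau_i$. By \eqref{3.2}, $X_{s'}-x\in F_i$, and so
$S_{[0,1]}(X,x)=0$. Thus $|X[0,1]-E|\le V$. Since $A_m$ is empty, \eqref{2.6} gives
$V_m\le\sum_IM(v_I)$. By \eqref{3.1}, \eqref{3.11} and Lemma \ref{l4.1}(ii), we conclude that
\begin{equation}\label{4.3}
|X[0,1]-E|\le\ce+C2^{-c_1m}\kappa\le(1+C/m)\ca(E).
\end{equation}

It remains to collect the estimates. By enlarging $C$ in the theorem, we may assume that
$\eta\le16^{-m_0}$. Let $m_1$ be the largest integer with $16^{-m_1}\ge\eta$. The event
$\bigcap_{k\ge m_1}\Omega_k$ has probability at least $1-C\eta^{c_1/4}$. Every compact set
$E\subseteq\overline B(0,1)$ with $0<\ca(E)\le\eta$ satisfies \eqref{3.11} for some $m\ge m_1$. On this
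event, \eqref{3.12} and \eqref{4.3} therefore give \eqref{1.2} for all such $E$.

If $E$ is polar and nonempty, apply this result to $E^\rho\cap\overline B(0,1)$. This set has positive
capacity, which tends to zero with $\rho$. Hence $|X[0,1]-E|=0$, and the proof of Theorem \ref{t1.1}
is complete.
\end{proof}

\section{Proof of Corollary \ref{c1.1}}\label{s5}

\begin{proof}[Proof of Corollary \ref{c1.1}]
We begin with (i). For fixed $t$, the process $\widetilde X_s\equiv t^{-1/2}X_{ts}$ is a Brownian motion, and
$$|X[0,t]+E|=t^{3/2}\big|\widetilde X[0,1]+t^{-1/2}E\big|.$$
Also, $\ca_0(t^{-1/2}E)=t^{-1/2}\ca_0(E)\le2\pi t^{-1/2}$. By \eqref{1.1}, the ratio of
$\ca(t^{-1/2}E)$ to this number is $1+O(t^{-1/2})$, uniformly in $E$. Apply Theorem \ref{t1.1} with
$\eta=4\pi t^{-1/2}$. For large $t$, it shows that the supremum in (i) is at most $C/\log t$, outside an
event of probability at most $Ct^{-c}$.

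These probabilities are summable along $t_j\equiv e^{\sqrt j}$. By the Borel--Cantelli lemma, the
estimate in (i) holds almost surely along this sequence. Since $|X[0,t]+E|$ is nondecreasing in $t$ and
$t_{j+1}/t_j=1+O(1/\log t_j)$, it holds as $t\to\infty$ without restriction.

To prove (ii), apply Theorem \ref{t1.1} with $\eta=2^{-j}$ and the Borel--Cantelli lemma. Almost surely,
there is an $\eta>0$ such that
\begin{equation}\label{5.1}
\tfrac12\ca(E)\le|X[0,1]+E|\le2\ca(E)
\end{equation}
for all compact $E\subseteq\overline B(0,1)$ with $\ca(E)\le\eta$. Suppose that $\ca(E)>\eta$. Then
$$|X[0,1]+E|\le\eta^{-1}\big|X[0,1]+\overline B(0,1)\big|\ca(E).$$
For the lower bound, cover $\overline B(0,1)$ by $N$ closed cubes of capacity at most $\eta$, where $N$
depends only on $\eta$. By subadditivity, one of these cubes, say $R$, satisfies
$\ca(E\cap R)\ge\ca(E)/N$. Applying \eqref{5.1} to $E\cap R$, we get
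$|X[0,1]+E|\ge\ca(E)/(2N)$. This proves the two-sided estimate. The last assertion of (ii) follows because
every compact set is a finite union of translates of compact subsets of $\overline B(0,1)$.

For (iii), we use the capacitary strong type inequality of Maz'ya (see \cite[Theorem 7.1.1]{ah}): for
$u\in C_c^\infty(\rd)$,
$$\int_0^\infty\ca(\{|u|\ge\lambda\})\,\lambda\,d\lambda\ls\int_{\rd}\big(|u|^2+|\nabla u|^2\big)\,dx.$$
Suppose first that $u$ is supported in a ball of radius one. For $\lambda>0$,
$$\Big\{x:\sup_{0\le s\le1}|u(x+X_s)|\ge\lambda\Big\}=\{|u|\ge\lambda\}-X[0,1].$$
By (ii), this set has measure at most $K\ca(\{|u|\ge\lambda\})$. Integrating against $2\lambda\,d\lambda$
gives (iii) for such $u$.

In general, write $u=\sum_\alpha u_\alpha$ by means of a smooth partition of unity which consists of lattice
translates of one function supported in the unit ball. Then $|u|^2\ls\sum_\alpha|u_\alpha|^2$, and
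$$\sum_\alpha\int_{\rd}\big(|u_\alpha|^2+|\nabla u_\alpha|^2\big)\,dx
\ls\int_{\rd}\big(|u|^2+|\nabla u|^2\big)\,dx.$$
Summing the estimates for the functions $u_\alpha$ proves (iii).
\end{proof}

\begin{rem}\label{r5.1}
The order of smoothness in Corollary \ref{c1.1}(iii) cannot be lowered. Let $u$ be a fixed nonzero bump
function rescaled to a ball of radius $\epsilon$. By (ii), the left-hand side is at least a multiple of
$\epsilon$ when $d=3$, and of $1/\log(1/\epsilon)$ when $d=2$. The squared norm of $u$ in the Sobolev space
of order $s\in[0,1)$ is $O(\epsilon^{d-2s})$, which is of smaller order in both cases.
\end{rem}

\end{document}
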